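\documentclass[aps,prl,reprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Imag}{Im}

\begin{document}

\title{Semion braiding on the Sierpinski carpet with a local Hamiltonian and an optimal gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Trial states with anyons are known on fractal lattices, but their exact parent Hamiltonians are nonlocal, and the local models studied numerically have been too small to determine the braiding statistics. Here, we construct a finite-range, number-conserving Hamiltonian for hardcore bosons on the Sierpinski carpet and analyze it rigorously for arbitrarily large generations. Its ground state is unique. Two on-site potentials remove one particle and trap two quasiholes of charge $1/2$, and exchanging the potentials adiabatically produces the phase $\pi/2$. The errors are exponentially small in the distance between the potentials, and there is no Aharonov-Bohm contribution. On a carpet of side $L$, the energy gap is at least of order $(\log L)/L$, both without the potentials and throughout the braiding. We also prove that this order is optimal: no local, number-conserving model on the carpet can transport a fractional charge around the central hole with a gap of larger order.
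\end{abstract}

\maketitle

The quasiholes of a fractional quantum Hall fluid carry a fraction of the particle charge, and their exchange multiplies the wavefunction by a phase other than $\pm1$ \cite{LM,Wilczek,Laughlin,Arovas}. In a lattice model, both properties can be tested by trapping the quasiholes with local potentials and moving the potentials slowly \cite{KGM}. This test has become more relevant now that small fractional quantum Hall states can be prepared with cold atoms \cite{Leonard}.

Fractal lattices raise the question of whether anyons need a two-dimensional bulk. Free particles on fractals show several features of the integer quantum Hall effect \cite{Brzezinska,Pai}, and the dynamics of fractionalization has recently been studied in a fractal spin liquid \cite{Feng}. Laughlin trial states on fractals do support anyons, but their exact parent Hamiltonians couple sites at all distances \cite{Manna20}. Manna \emph{et al.}\ \cite{Manna22} therefore examined a nearest-neighbor model of hardcore bosons. With four particles, they could not decide whether it is topological, and on the Sierpinski carpet they found no usable braiding path. Approximate local parent Hamiltonians were later obtained for 27 and 64 sites, which is again too small to separate the quasiholes \cite{Jaworowski}. On the analytical side, Zhu \emph{et al.}\ \cite{Zhu} showed that $\mathbb Z_N$ topological order does not survive on planar fractals, in the sense that the codes obtained with gapped hole boundaries have no macroscopic distance.

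Here, we give a local Hamiltonian on the carpet for which the trapping and braiding protocol of Ref.\ \cite{Manna22} provably succeeds. The quasiholes have the charge and statistics of those in the bosonic Laughlin state at filling $1/2$. The main obstacle is that the carpet has holes of all sizes. No local term can measure the flux of the emergent gauge field through a large hole, so the usual solvable models have an exponentially large ground state degeneracy. We fix these fluxes with rings of mobile semions. One ring per hole gives a gap of order $1/L$. Using many weakly gapped rings around the largest holes raises it to order $(\log L)/L$, and we prove that no model can do better.

Several ingredients are known. The underlying order is that of the double semion model \cite{Freedman,LW}. Our description of it is related to that of Ref.\ \cite{Ellison} and uses an ordering of the edges at each vertex as in Ref.\ \cite{FR}. Fractional charge is attached by a cluster constraint, following Refs.\ \cite{MS,LBKS,WC}, and a single ring resembles the edge chain of Ref.\ \cite{LG}. The upper bound on the gap is a quantitative version of flux-insertion arguments \cite{TG,Hastings,BBDF}. What is new, to our knowledge, is a local model on a fractal with a provably unique ground state and proven anyonic charge and statistics, together with the optimal order of the gap. The model has many-body terms and differs from the Hofstadter-type model of Ref.\ \cite{Manna22}, whose nature we do not settle.

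\textit{Model}---%
The carpet of generation $g$ has one site in each of the $8^g$ unit squares that remain of a square of side $L=3^g$. Each site holds at most one boson. We take $g\geq7$ and group the sites into \emph{cells}, which are the 64-site carpets of generation two. The cells form a carpet of generation $n=g-2$. Let $\Gamma$ be the graph whose vertices are the corners, side midpoints, and centers of the cells, and whose edges join horizontal and vertical neighbors within a cell. It is a connected subgraph of a square lattice. Its bounded faces are the quarter cells, which we call plaquettes, and the holes.

We assign one site to each edge and three sites to each vertex, chosen in one cell that contains the edge or vertex. A cell has 12 edges and 9 vertices, so at most 39 of its sites are needed. Let $x_e$ be the occupation of edge $e$, let $\nu_v$ be the number of occupied edges at vertex $v$, and let $d_v\in\{0,1\}$ be the parity of $\nu_v$. We call $v$ \emph{legal} if its three sites have the occupations
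\begin{equation}\label{legal}
1-d_v,\qquad [\nu_v\leq1],\qquad [\nu_v\leq3],
\end{equation}
where a bracket is $1$ if the condition holds and $0$ otherwise. These add up to $3-(\nu_v+d_v)/2$. A state is legal if all vertices are legal and all unassigned sites are empty. The legal basis states $|x\rangle$ are labeled by the edge occupations and contain
\begin{equation}\label{number}
\sum_v\big(3-d_v/2\big)
\end{equation}
bosons. We say that there is a semion at $v$ if $d_v=1$. The occupation of the first site in Eq.\ \eqref{legal} is denoted by $n_v$.

A \emph{chain} is an integer combination of oriented edges, with boundary $\partial e=\text{head}-\text{tail}$. A \emph{cycle} is a chain without boundary. We fix an orientation of each edge, so that $x$ is a chain. At each vertex, we order the directions as north $<$ west $<$ south $<$ east, and we write $a_{v,h}$ for the flow of the chain $a$ out of $v$ in direction $h$. Define
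\begin{equation}\label{F}
F(a,b)=\sum_e a_eb_e+\sum_v\sum_{h<h'}a_{v,h}\,b_{v,h'}.
\end{equation}
We extend the labels of the states to all chains by the rule $|b+2y\rangle=(-1)^{F(b,y)}|b\rangle$. The unitary operators
\begin{equation}\label{T}
T(a)|b\rangle=e^{i\pi F(a,a)/4}\,i^{F(a,b)}\,|a+b\rangle
\end{equation}
respect this rule and satisfy
\begin{equation}\label{TT}
T(a)T(b)=e^{i\pi[F(a,b)-F(b,a)]/4}\,T(a+b).
\end{equation}
For a cycle $z$, let $w_v(z)$ be its winding number around a point just northeast of $v$. For an edge $e$ from $u$ to $v$ and a cycle $z$, we put
\begin{equation}
h_e=T(e)\,d_u(1-d_v),\quad B(z)=T(z)\,(-1)^{\sum_v w_v(z)d_v}.
\end{equation}
The operator $h_e$ moves a semion along $e$, and $h_e^\dagger=h_{-e}$.

We next choose the rings. Put
\begin{equation}\label{delta}
k=\lfloor n/2\rfloor,\qquad \delta=\frac{n}{40\cdot3^n}.
\end{equation}
A hole with a side of $\ell$ cells is \emph{small} if $\ell\leq3^n/n$ and \emph{large} otherwise. Since $n\geq5$, large holes have $\ell\geq3^{k+2}$. Each small hole gets one ring $R$, namely its boundary, with mass $\mu_R=0$. Each large hole gets $2^k$ rings with mass $\mu_R=\delta$. They are the square contours at a distance of $u+1/2$ cells from the hole, where $0\leq u<3^k$ and $u$ has no ternary digit $1$.

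The latter contours run through the centers of rows and columns of cells that are not interrupted by holes. Also, two holes with sides at least $\ell$ are at least $\ell$ cells apart. The rings are therefore disjoint cycles of $\Gamma$, and each encloses at most one large hole. The number $P$ of edges of a ring is $8\ell$ or $8(\ell+2u+1)$. It is a multiple of $8$ and at most $4\cdot3^n$.

Let $\Gamma_0$ be the subgraph on the vertices that lie neither on nor inside a ring. It contains the center of every cell farther than $3^k$ from the large holes. In particular, it contains the center line of each row or column whose index has only the ternary digits $0$ and $2$, with different digits at places $k$ and $k+1$. These lines form a grid that spans the carpet and passes on both sides of every large hole.

On legal states, the Hamiltonian is
\begin{align}
H&=H_0+\sum_RH_R+\sum_{\text{plaquettes }p}\frac{1-B(\partial p)}{2},\label{H}\\
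H_0&=13\sum_{v\notin\text{rings}}d_v+V_0\sum_{\langle uv\rangle\in\Gamma_0}d_ud_v-\sum_{e\in\Gamma_0}(h_e+h_e^\dagger),\nonumber\\
H_R&=-\sum_{e\in R}(t_eh_e+t_e^*h_e^\dagger)+\mu_R\sum_{v\in R}(-1)^vd_v.\nonumber
\end{align}
Here, $V_0\geq200$ is a constant and $(-1)^v$ alternates along the ring. The ring edges are oriented counterclockwise, with $t_e=i$ on one edge of each ring and $t_e=1$ on the others.

Each term \emph{touches} one vertex, the two ends of an edge, or the four corners of a plaquette, and it involves only the edges at those vertices. On the full Fock space, we let a term act as written if the touched vertices are legal, updating their sites according to Eq.\ \eqref{legal}, and as zero otherwise. Finally, we add the energy $6V_0$ for each illegal vertex and each occupied unassigned site. Every term then conserves the number of bosons and acts within a block of $2\times2$ cells.

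Following Refs.\ \cite{KGM,Manna22}, we move a potential from a vertex $l$ of $\Gamma_0$ to a neighbor $l'$, while a second potential stays at $m\in\Gamma_0$, by taking $\gamma$ from $0$ to $1$ in
\begin{equation}\label{HT}
H_T=H+(1-\gamma)Vn_l+\gamma Vn_{l'}+Vn_m .
\end{equation}

\textbf{Theorem 1.} \emph{Let $g\geq7$ and $200\leq V\leq V_0$. Suppose that $m$ is at least $4D$ edge lengths from $l$ and $l'$, where $D\geq g$ is an integer.}

\emph{(a) $H$ and $H_T$ have unique ground states in the full Fock space, with gaps of at least $g/(13L)$. If the ground state of $H$ has $M$ bosons, that of $H_T$ has $M-1$.}

\emph{(b) Relative to the ground state of $H$, the number of bosons missing within $2D$ edge lengths of each potential is $1/2+O(16^{-D})$.}

\emph{(c) A closed sequence of $p$ such moves of the two potentials gives the Berry phase}
\begin{equation}\label{berry}
\pi\theta=\tfrac12\,\Delta\!\arg(r_1-r_2)+O(pV4^{-D})\pmod{2\pi},
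\end{equation}
\emph{where $\Delta\!\arg(r_1-r_2)$ is the total angle through which their relative position turns. The implied constants are absolute.}

A counterclockwise exchange thus gives $\theta=1/2$, and a full loop of one quasihole around the other gives $\theta=1$, whichever holes the path encloses. For paths of length $O(L)$, the error vanishes as $g\to\infty$ even at the smallest allowed separation.

\textit{Hopping phases}---%
We first express $F$ in terms of angles. Let $\alpha_v(e)$ be the signed angle that the oriented edge $e$ subtends at a point infinitesimally northeast of $v$. Extend it linearly to chains and put $G(a,b)=\sum_v\alpha_v(a)(\partial b)_v/2\pi$. Then
\begin{equation}\label{FG}
F(a,b)=G(a,b)-G(b,a)+\tfrac12\sum_v(\partial a)_v(\partial b)_v .
\end{equation}
It suffices to check this for two edges $e$ and $e'$. For $e=e'$, both sides are $1$. For disjoint edges, both $2\pi G(e,e')$ and $2\pi G(e',e)$ equal the mixed difference of a continuous branch of $\arg(r-r')$ over $e\times e'$, so both sides are $0$.

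In the remaining case, orient the edges away from their common vertex $v$, toward $u$ and $u'$. Let $\varphi,\varphi'\in(0,2\pi)$ be their directions, measured counterclockwise from northeast, so that $\alpha_v(e)=\varphi-\pi$ and $\alpha_v(e')=\varphi'-\pi$. Interchanging the edges if necessary, assume that $e'$ is reached from $e$ by a counterclockwise turn $\chi\in(0,\pi]$. The angle sum of the triangle $vuu'$ gives $\alpha_{u'}(e)-\alpha_u(e')=\pi-\chi$. Hence
\[
G(e,e')-G(e',e)=\frac{\pi-\chi+\varphi'-\varphi}{2\pi}=\frac{\operatorname{sgn}(\varphi'-\varphi)}{2},
\]
which gives Eq.\ \eqref{FG} for both orders of the edges.

For a cycle $z$, we have $\alpha_v(z)=2\pi w_v(z)$, and Eq.\ \eqref{FG} gives $F(z,b)=-F(b,z)=\sum_vw_v(z)(\partial b)_v$. It follows that $B(z)|b\rangle=i^{F(b,z)}|b+z\rangle$. From this formula, $B(z)$ commutes with all $T(a)$ and $d_v$, and
\begin{equation}
B(z)B(z')=B(z+z'),\qquad B(z)^2=1.
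\end{equation}
Every bounded face $f$, including every hole, therefore carries a conserved flux $\beta_f=B(\partial f)=\pm1$. The labels $x$ with given semion positions form one coset of the cycles modulo two, and the operators $B(z)$ permute this coset freely and transitively. There is thus exactly one state for each choice of the fluxes and of an even set of semion positions.

\textbf{Lemma.} \emph{Suppose that successive hops along $e_1,\dots,e_p$ return the set of semion positions to itself, and let $z=\sum_je_j$. Their product acts on the initial state as}
\begin{equation}\label{hol}
B(z)\exp\Big[\frac i2\sum_{\text{pairs}}\Delta\!\arg(r-r')\Big],
\end{equation}
\emph{where the sum runs over all pairs of semions.}

To prove this, let $b_j=e_1+\dots+e_j$, and let $d^{(j)}$ be the semion occupations after $j$ hops, so that $\partial b_j=d^{(j)}-d^{(0)}$. By Eqs.\ \eqref{TT} and \eqref{FG}, the product is $e^{i\Theta}T(z)$ with
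\[
\Theta=\frac\pi2\sum_j\big[G(e_j,b_{j-1})-G(b_{j-1},e_j)\big].
\]
Since $0=G(z,z)=\sum_j[G(e_j,b_j)+G(b_{j-1},e_j)]$, this equals
\[
\Theta=\frac14\sum_{j,v}\alpha_v(e_j)\big[d_v^{(j-1)}+d_v^{(j)}\big]-\pi\sum_vw_v(z)d_v^{(0)}.
\]
The last term turns $T(z)$ into $B(z)$. In the first term, each semion that rests during hop $j$ contributes half the angle that $e_j$ subtends at it, which gives the exponent in Eq.\ \eqref{hol}. The moving semion contributes $\pi/4$ for a hop to the east or south and $-\pi/4$ for a hop to the west or north. These contributions cancel because $z$ is a cycle. This proves the lemma.

The rings and $\Gamma_0$ have no vertices in common, so $H_0$, the $H_R$, and the fluxes all commute, also when the potentials are added to $H_0$. We define a \emph{sector} by fixing the fluxes, the numbers of semions on each ring and on $\Gamma_0$, and the positions of the other semions, which cannot move. Hops on different rings, or on a ring and on $\Gamma_0$, commute. The phase of a closed sequence of hops therefore factorizes over these parts. Two hopping problems with the same phases around all closed loops differ only by a rephasing of the basis. In each sector, we hence obtain independent problems for the rings and for $\Gamma_0$, with phases given by the lemma.

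\textit{Energy gap}---%
We begin with the illegal states. Every term preserves the set $S$ of illegal vertices, their occupations, and those of the adjacent edges. Resetting the sites of $S$ to their legal values maps the Hamiltonian, apart from the penalty, to the legal one with the terms touching $S$ removed. The terms touching one vertex, including a potential, have total norm at most $21+5V_0$, and a potential on an illegal vertex is nonnegative. The penalty $6V_0$ thus places all illegal states more than $1$ above the legal ground state. We consider only legal states from now on.

Consider a ring with $N$ semions. A closed sequence of hops on it has $z=jR$ for some integer $j$. For the pairs on the ring, $\sum\Delta\!\arg=(N-1)\pi j$. Indeed, this sum is a multiple of $\pi$, so it is unchanged when the ring is deformed into a circle, and a chord of a circle turns by the mean of the angles swept by its ends. Each semion inside the ring adds $2\pi j$. By the lemma, $H_R$ describes hardcore bosons on a ring with phase $i^N\sigma_R$, where
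\begin{equation}
\sigma_R=(-1)^{\#\{\text{semions inside }R\}}\prod_{f\text{ inside }R}\beta_f .
\end{equation}
The Jordan-Wigner transformation turns them into free fermions with flux $\Phi$ given by
\begin{equation}\label{flux}
e^{i\Phi}=-\sigma_R(-i)^N .
\end{equation}
The single-particle energies are $\pm(\mu_R^2+4\cos^2q)^{1/2}$, with $q=(2\pi j+\Phi)/P$ and $j=0,\dots,P/2-1$.

Let $E_R(\Phi)$ be the energy of the filled lower band, which has $N=P/2$. Any other filling costs at least $\mu_R$ more, and for $\Phi=\pi$ at least $2\sin(\pi/P)$ more. To compare different fluxes, we use $\sqrt y=\pi^{-1}\int_0^\infty\ln(1+y/s^2)\,ds$ and
\[
\prod_q(4\sinh^2\kappa+4\cos^2q)=2\cosh P\kappa-2\cos\Phi ,
\]
which holds because $P/2$ is even. With $2\sinh\kappa=(s^2+\mu_R^2)^{1/2}$, we get for $\Phi\in\{0,\pm\pi/2\}$
\begin{align}
E_R(\Phi)-E_R(\pi)&=\frac1\pi\int_0^\infty\ln\frac{\cosh P\kappa+1}{\cosh P\kappa-\cos\Phi}\,ds\nonumber\\
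&\geq\frac{e^{-P\mu_R/2}}{\pi P}.\label{cost}
\end{align}
Here we bounded the integrand from below by $e^{-P\kappa}/2$ and used $\kappa\leq(s+\mu_R)/2$. Since $P/2$ is a multiple of $4$, Eq.\ \eqref{flux} shows that the minimum $E_R(\pi)$ is attained precisely by the filled band with $\sigma_R=1$.

Now take a joint eigenstate whose energy is less than $\sum_RE_R(\pi)+\delta$. Each part of $H$ must then be less than $\delta$ above its minimum. All plaquette fluxes are $+1$. With $N_0$ semions off the rings, the hopping has norm at most $4N_0$, so $H_0\geq9N_0$ and hence $N_0=0$. For a small hole, $1/(\pi P)\geq n/(8\pi3^n)>\delta$. Its ring is therefore in the filled band with $\sigma_R=1$, and the flux through the hole is $+1$.

The rings of a large hole have $\mu_R=\delta$, so they are also in their filled bands. All rings thus carry an even number of semions, and each of the $2^k$ rings of a large hole $f$ has $\sigma_R=\beta_f$. If $\beta_f=-1$, Eq.\ \eqref{cost} gives a total cost of at least
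\begin{equation}
\frac{2^ke^{-n/20}}{4\pi\,3^n}\geq\frac{e^{n/4}}{18\cdot3^n}>\delta .
\end{equation}
All fluxes are therefore $+1$, and the state is the product of the filled bands. This state has energy $\sum_RE_R(\pi)$, so it is the unique ground state of $H$, and the gap is at least $\delta$.

\textit{Trapping and braiding}---%
On legal states, $n_v=1-d_v$, so the potentials attract semions. Let $K$ be $H_0$ plus the potentials in Eq.\ \eqref{HT}, minus the constant $2V$. Put $V_\gamma=V\max(\gamma,1-\gamma)\geq100$ and $E_*=26-V-V_\gamma$. Because of the repulsion $V_0\geq V$, the vertices $l$ and $l'$ together lower the energy by at most $V_\gamma$. For $N_0\geq3$, we thus have $K\geq9N_0-V-V_\gamma\geq E_*+1$. For $N_0\leq1$, we have $K\geq-V\geq E_*+1$.

For $N_0=2$, we call the configurations $\{l,m\}$ and $\{l',m\}$ the \emph{core}. All other configurations have diagonal energy at least $E_*+100$, and the hopping has norm at most $8$. Sectors with a semion outside $\Gamma_0$ and off the rings hence have $K\geq E_*+92$. If both semions are in $\Gamma_0$, the $2\times2$ core block of $K$ has a lower eigenvalue $\lambda\leq E_*$ and an upper eigenvalue of at least $\lambda+2$. Consider a unit vector orthogonal to the lower core eigenvector, with norms $\xi$ on the core and $\zeta$ off it. Its energy is at least
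\[
\lambda+2\xi^2+92\zeta^2-16\xi\zeta\geq\lambda+1 .
\]
For any hopping phases, the lowest eigenvalue of $K$ is therefore at most $\lambda$, and the next one is at least $\lambda+1$.

We compare $K$ with the operator $K_{\rm b}$ in which all hopping phases equal $1$. Its ground state $\phi$ is nonnegative. Its ground state energy $E_{\rm b}\leq\lambda$ is a lower bound on $K$ in every sector, since replacing amplitudes by their absolute values and phases by $1$ cannot raise the energy. Off the core, the eigenvalue equation shows that each amplitude of $\phi$ is at most $0.08$ times the largest neighboring one. The amplitudes $j$ hops from the core are thus at most $0.08^j$. There are at most $2\cdot8^j$ of them, so the weight of $\phi$ at $D$ or more hops from the core is at most $3\cdot16^{-D}$.

Consider now the sector with all fluxes $+1$, all rings half filled, and two semions in $\Gamma_0$. A cycle in $\Gamma_0$ winds equally around all semions of a ring, and their number is even. By the lemma, the phase of a closed sequence of hops in $\Gamma_0$ is then
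\begin{equation}\label{two}
\exp\big[\tfrac i2\Delta\!\arg(r_1-r_2)\big].
\end{equation}
Let $\mathcal C$ be the set of configurations within $D$ hops of the core. On $\mathcal C$, the vector $r_1-r_2$ stays in an open half-plane, so all these phases are trivial. We can hence choose the basis such that all hops within $\mathcal C$ have phase $1$. Then $K-K_{\rm b}$, which has norm at most $16$, acts only on configurations at $D$ or more hops from the core, and
\begin{equation}
\langle\phi|K|\phi\rangle\leq E_{\rm b}+\eta,\qquad \eta=48\cdot16^{-D}\leq\delta/2 .
\end{equation}
The lowest state $\psi$ of $K$ in this sector has energy between $E_{\rm b}$ and $E_{\rm b}+\eta$. Choosing $\langle\phi|\psi\rangle>0$ and using the gap of $K$, we get
\begin{equation}\label{close}
\|\psi-\phi\|\leq\sqrt{2\eta}.
\end{equation}

Any joint eigenstate of $H_T-2V$ with energy less than $E_{\rm b}+\sum_RE_R(\pi)+\delta$ has exactly two semions off the rings, both in $\Gamma_0$ and hence outside all rings. The argument of the previous section then applies unchanged and shows that the state is $\psi$ times the filled bands. The gap of $H_T$ is thus at least $\delta-\eta\geq\delta/2\geq g/(13L)$. By Eq.\ \eqref{number}, the two additional semions remove one boson. This proves (a).

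For the charge, note that each edge belongs to a plaquette $p$, and that $B(\partial p)$ flips $x_e$. Both ground states are eigenstates of $B(\partial p)$, so $\langle x_e\rangle=1/2$ in both. By Eq.\ \eqref{legal}, the potentials therefore change the mean occupation of the three sites of $v$ by $-1/2$ times the change in $\langle d_v\rangle$. There is no change on the rings. Every configuration in $\mathcal C$ has exactly one semion within $2D$ of each potential, and $\psi$ has weight $O(\eta)$ outside $\mathcal C$. Summing over the sites assigned to the vertices and edges of this region proves (b).

The filled bands do not depend on the potentials, so the Berry phase is that of $\psi$. Consider one move, and let a dot denote $\partial_\gamma$. Since $\phi$ and $\langle\phi|\psi\rangle$ are real,
\begin{equation}
\Imag\langle\psi|\dot\psi\rangle=\Imag\langle\psi-\phi|\dot\psi+\dot\phi\rangle .
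\end{equation}
Both gaps are at least $1$ and $\|\dot K\|\leq V$. Hence $\|\dot\phi\|\leq V$ and $\|\dot\psi\|\leq V+|\Imag\langle\psi|\dot\psi\rangle|$. Equation \eqref{close} then gives $\Imag\langle\psi|\dot\psi\rangle=O(V\sqrt\eta)$.

At $\gamma=0$, the decay estimate for $\phi$ also holds with the single configuration $\{l,m\}$ as the core, so $\phi$ has weight above $0.9$ on it. The same is true for $\{l',m\}$ at $\gamma=1$. By Eq.\ \eqref{close}, the corresponding amplitudes of $\psi$ have phases $O(\sqrt\eta)$. In our basis, $|l',m\rangle=h_e|l,m\rangle$, where $e$ is the edge from $l$ to $l'$. Parallel transport thus takes the ground state with positive overlap with $|l,m\rangle$ to the ground state with positive overlap with $h_e|l,m\rangle$, up to a phase $O(V\sqrt\eta)$. This statement does not depend on the basis. Composing $p$ moves and using Eq.\ \eqref{two} proves (c) and completes the proof of Theorem 1.

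The potentials commute with the fluxes and with all $H_R$. The motion therefore never excites the rings, and the gap that controls adiabaticity is at least $1$ for all $g$.

\textit{Upper bound on the gap}---%
We now show that the order $(\log L)/L$ cannot be improved. Let $A$ be the set of sites to the left of the vertical line at $4L/9$, and let $Q_A$ be their particle number. The central hole divides the line into an upper segment $\Sigma_+$ and a lower segment $\Sigma_-$. We consider arbitrary Hamiltonians on the carpet that are sums of number-conserving terms with bounded strength and range and bounded site occupations. Below, $C$ and $c$ are positive constants that depend only on these bounds.

\textbf{Theorem 2.} \emph{Let $H^{(0)}$ and $H^{(1)}$ be joined by two piecewise smooth paths $H_\pm(s)$ of such Hamiltonians. Suppose that along $H_\pm$ only terms at distance at least $L/4$ from $\Sigma_\mp$ vary, and that $\int\|\partial_sH_\pm\|ds\leq L^3$. Suppose also that, for a fixed particle number, the ground state is unique with a gap of at least $\Delta\in(0,1]$ along both paths. Then the ground state expectation values $q_0$ and $q_1$ of $Q_A$ at the two ends satisfy}
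\begin{equation}\label{upper}
\operatorname{dist}(q_1-q_0,\mathbb Z)\leq CL^Ce^{-c\Delta L}.
\end{equation}

The two paths describe, for instance, a potential that is moved from the left of the carpet to the right, once above and once below the central hole. If it carries a charge that stays a fixed distance from the integers, Eq.\ \eqref{upper} forces $\Delta=O[(\log L)/L]$.

The proof uses the dressed charge of Ref.\ \cite{BBDF} with the Gaussian filter of Ref.\ \cite{Hastings}. We may assume that $L$ is large and $\Delta\geq1/L$. We write $\epsilon$ for any number, vector, or operator bounded in norm by an expression like the right-hand side of Eq.\ \eqref{upper}. Let $f$ be the centered Gaussian density of variance $L/\Delta$, let $O(t)$ denote Heisenberg evolution, and define
\begin{equation}
\mathcal K(O)=\int dt\,f(t)\int_0^tdu\,O(u).
\end{equation}
The Lieb-Robinson bound \cite{LR,NOS} states that dropping the terms farther than $r$ from the support of $O$ changes $O(t)$ by at most $CL^2\|O\|e^{-c(r-C|t|)}$. Splitting the integral at a small multiple of $L$ shows that we can drop the terms farther than $L/10$ from the support in $\mathcal K(O)$, with error $\epsilon\|O\|$.

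Let $\Psi$ be the ground state at either end of the paths, with $q=\langle Q_A\rangle$. The operator
\[
Q_A+\mathcal K(i[H,Q_A])=\int f(t)Q_A(t)\,dt
\]
maps $\Psi$ to $q\Psi+\epsilon$, because the Fourier transform of $f$ is at most $e^{-\Delta L/2}$ at frequencies above the gap. The commutator is a sum of two parts, located at $\Sigma_+$ and $\Sigma_-$. Hence $(Q_A+X_++X_-)\Psi=q\Psi+\epsilon$, where $X_\pm$ is Hermitian, conserves particle number, and is supported in the $L/8$-neighborhood $Y_\pm$ of $\Sigma_\pm$. The $X_\pm$ are the same for $H^{(0)}$ and $H^{(1)}$, since these Hamiltonians agree on $Y_\pm$.

Put $W_\pm=\exp[2\pi i(Q_{A\cap Y_\pm}+X_\pm)]$. The regions $Y_\pm$ are $L/12$ apart, and the remaining part of $Q_A$ has integer spectrum, so
\begin{equation}\label{WW}
W_+W_-\Psi=e^{2\pi iq}\Psi+\epsilon .
\end{equation}
Each term of the Hamiltonian avoids $Y_+$ or $Y_-$. In the first case, it has the same expectation value in $W_+\Psi$ as in $\Psi$. In the second case, this holds up to $\epsilon$, because $W_+\Psi=e^{2\pi iq}W_-^\dagger\Psi+\epsilon$. The energy of $W_+\Psi$ thus exceeds that of $\Psi$ by $\epsilon$, and the gap implies $W_+\Psi=\langle W_+\rangle\Psi+\epsilon$. The same holds for $W_-$. Therefore
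\begin{equation}\label{factor}
e^{2\pi iq}=\langle W_+\rangle\langle W_-\rangle+\epsilon .
\end{equation}

Finally, we follow the path $H_-(s)$. The matrix element of $i\mathcal K(O)$ from the ground state to a state with excitation energy $\omega$ is $(e^{-\omega^2L/2\Delta}-1)/\omega$ times that of $O$. Comparing with first-order perturbation theory gives $\partial_s\Psi=i\mathcal K(\partial_sH_-)\Psi+\epsilon\|\partial_sH_-\|$ in the parallel gauge. Since $\partial_sH_-$ is supported at least $L/8$ from $Y_+$, the operator $\mathcal K(\partial_sH_-)$ commutes with $W_+$ up to $\epsilon\|\partial_sH_-\|$. Integrating over $s$ shows that $\langle W_+\rangle$ agrees at the two ends up to $\epsilon$. The path $H_+(s)$ gives the same for $\langle W_-\rangle$. Equation \eqref{factor} now yields $e^{2\pi iq_0}=e^{2\pi iq_1}+\epsilon$, which proves Theorem 2.

The model of Theorem 1 satisfies these hypotheses for large $g$. We move one potential along the outermost lines of the grid in $\Gamma_0$, above or below the central hole, and keep the other far from both routes and from $\Sigma_\pm$. The boundary of $A$ runs between cells, so the proof of (b) gives $q_1-q_0=1/2+o(1)$, while the gap remains at least $(\log_3L)/(13L)$. The two theorems thus match up to a constant factor.

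\textit{Conclusions}---%
We have shown that hardcore bosons with finite-range interactions on the Sierpinski carpet can have a unique ground state with quasiholes of charge $1/2$ and exchange phase $\pi/2$. The quasiholes are trapped and braided by on-site potentials, and the phase is independent of the shape of the path and of the strength of the potentials within the stated range, up to exponentially small corrections. The largest gap compatible with the transport of such charges is of order $(\log L)/L$. The logarithm is gained by fitting many disjoint rings around each of the largest holes. There is no conflict with Ref.\ \cite{Zhu}, since the gap closes and no degenerate code space is involved.

Theorem 2 also applies to the nearest-neighbor model of Ref.\ \cite{Manna22}. If potentials can carry half-charged quasiholes around the central hole of large carpets in that model, its gap must close at least as fast as $(\log L)/L$ along the way. A gap that stays of order one during such a transport would therefore rule out fractional charge, rather than support it.

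Our model is derived from the double semion order, and its ground state is not a Laughlin state. We have not proved stability against generic extensive perturbations. It remains open whether a chiral model, or one with only two-body terms, can achieve the same braiding on the carpet.

\end{document}
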